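\documentclass[runningheads,envcountsect,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs}

\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bZ}{\mathbf{Z}}

\title{The Exact Range of Generalized Open Maps\\ for Weighted Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Exact Range of Generalized Open Maps}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Generalized open maps describe the homomorphisms and the bisimilarity of weighted systems by a lifting property, provided that the weights form a positively ordered rearrangement monoid. We determine how far this hypothesis can be weakened when shapes and mergings may be chosen freely. For every positively ordered commutative monoid, we show that finite shapes can describe the proper homomorphisms if and only if Duplicator wins a game on finite families of weights. For naturally ordered monoids that are cancellative, idempotent, or finitely generated, the game reduces to a single first-order axiom. There, the axiom also decides whether bisimilarity can be captured, with no restriction on the shapes. Rearrangement turns out to be unnecessary: truncated counting and positive definite matrices are captured. In contrast, no choice of shapes captures bisimilarity over positive semidefinite matrices or over a non-distributive lattice.
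\end{abstract}

\section{Introduction}

Open maps~\cite{JNW} explain bisimilarity in terms of runs. One fixes a category of systems and a family of shapes. A morphism is open if extensions of runs can be lifted along it, and two systems are bisimilar if a span of open maps connects them. Coalgebra~\cite{Rutten} starts from the type of the transitions instead, and uses spans of homomorphisms. For non-deterministic branching, there are translations between the two theories in both directions~\cite{Lasota,WDKH}.

Quantitative branching is harder for open maps. Cheng and Nielsen~\cite{CN} treat probabilistic systems using paths of infinitesimal weight, and Desharnais et al.~\cite{DEP} report that their own attempts did not succeed. Dubut and Wi{\ss}mann~\cite{DW} proved that ordinary open maps cannot describe generative probabilistic systems in their category of lax homomorphisms. They introduced \emph{generalized open maps}, for which an extension may be replaced by a finer one before it is lifted. Their main theorem on weights concerns a positively ordered \emph{rearrangement monoid} $K$, in which every inequality between two sums is witnessed by a matrix. For such $K$, they construct shapes whose open maps are the proper homomorphisms, and so they recover coalgebraic bisimilarity.

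To our knowledge, this is the most general result of its kind. It leaves open whether rearrangement is a limit of the theory or only of those particular shapes. One might expect the former, since Gumm and Schr\"oder~\cite{GS} showed that the closely related refinement property is necessary for the weighted functor to preserve weak pullbacks.

We show that the theory reaches further, and we locate its limit. A lifting does not have to reproduce all the weight of an extension. To expose a morphism that is not proper, it is enough that every lifting keeps \emph{more} weight than the domain provides. Moreover, part of this weight can be fixed in advance, as an \emph{anchor} in the shape that is being extended. Our contributions are:
\begin{enumerate}
\item impossibility results that hold for every choice of shapes and mergings (Section~\ref{sec:impossible});
\item a necessary and sufficient condition on an arbitrary positively ordered monoid for the proper homomorphisms to be described by finite, or by reachable, shapes (Theorem~\ref{thm:main} in Section~\ref{sec:game});
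\item a complete answer, for homomorphisms and for bisimilarity and with arbitrary shapes, when the monoid is naturally ordered and cancellative, idempotent, or finitely generated, and when it is a submonoid of the non-negative reals (Theorems~\ref{thm:natural} and~\ref{thm:reals} in Section~\ref{sec:classes}).
\end{enumerate}
Section~\ref{sec:prelim} recalls the setting. The longer proofs are given in the appendix.

\section{From Weighted Systems to Open Maps}
\label{sec:prelim}

We work in the setting of~\cite{DW}. Fix a non-empty set $A$ of labels and an ordered commutative monoid $(K,+,0,\sq)$, so that $\sq$ is a partial order and $+$ is monotone.

\begin{definition}
A \emph{system} is a set $X$ with an initial state and weights $X(p,b,q)\in K$ for $p,q\in X$ and $b\in A$, where for each $p$ only finitely many weights are non-zero. For $D\subseteq X$, put $X(p,b,D)=\sum_{q\in D}X(p,b,q)$. A \emph{lax homomorphism} $f\colon X\to Y$ is a function that preserves the initial state and satisfies
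\[
X(p,b,f^{-1}(q))\sq Y(f(p),b,q)\qquad(p\in X,\ b\in A,\ q\in Y).
\]
It is \emph{proper} if equality always holds. Systems and lax homomorphisms form a category $\M$. Two systems are \emph{coalgebraically bisimilar} if a span of proper homomorphisms connects them.
\end{definition}

Systems are the pointed coalgebras of the weighted functor~\cite{GS,Klin}. If $X(p,b,q)\neq0$, we speak of a \emph{transition} and call $q$ a \emph{$b$-successor} of $p$. The subsystem \emph{generated} by a set of states consists of everything that can be reached from this set or from the initial state. Its inclusion is proper. A system is \emph{reachable} if its initial state generates it, and \emph{finitely generated} if a finite set does. Finite systems and reachable systems are thus finitely generated.

Except in Section~\ref{sec:signed}, we assume that $K$ is \emph{positively ordered}: $0\sq k$ for all $k$. Then a partial sum lies below the full sum. Hence lax homomorphisms send transitions to transitions, and laxness is automatic at a state without transitions.

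\begin{definition}[Dubut and Wi{\ss}mann]
A \emph{situation} $(\E,\bbS)$ consists of two small categories with the same objects, and of functors $\E\to\M$ and $\bbS\to\M$ that agree on objects. We denote both functors by $J$. The systems $Jv$ are the \emph{shapes}, and the arrows of $\E$ and $\bbS$ are the \emph{extensions} and the \emph{mergings}.

A morphism $f\colon X\to Y$ of $\M$ is \emph{open} if, for all $e\colon v\to w$ in $\E$ and all $x\colon Jv\to X$ and $y\colon Jw\to Y$ with $f\cdot x=y\cdot Je$, there are $e'\colon v\to u$ in $\E$, $s\colon u\to w$ in $\bbS$, and $x'\colon Ju\to X$ with
\[
Js\cdot Je'=Je,\qquad x'\cdot Je'=x,\qquad f\cdot x'=y\cdot Js.
\]
Two systems are \emph{$(\E,\bbS)$-bisimilar} if a span of open maps connects them.
\end{definition}

\begin{lemma}[{\cite[Sect.~4.2]{DW}}]
\label{lem:closure}
Identities are open, and composites of open maps are open. Any pullback of an open map that exists in $\M$ is open.
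\end{lemma}

There are two things that we may ask of a situation.

\begin{definition}
A situation is \emph{adequate} if every proper homomorphism is open and every open map with reachable domain is proper. It \emph{captures bisimilarity} if $(\E,\bbS)$-bisimilarity and coalgebraic bisimilarity coincide.
\end{definition}

\begin{lemma}
\label{lem:adequate}
An adequate situation captures bisimilarity.
\end{lemma}
\begin{proof}
A span of proper homomorphisms is a span of open maps. Conversely, restrict a span of open maps to the reachable part of its tip. The inclusion of that part is proper, hence open. The restricted legs are therefore open, hence proper.\qed
\end{proof}

The monoid $K$ is a \emph{rearrangement monoid} if, whenever $\sum_{i=1}^n x_i\sq\sum_{j=1}^m y_j$ with $n,m\geq1$, there are $u_{ij}\in K$ with $\sum_j u_{ij}=x_i$ for all $i$ and $\sum_i u_{ij}\sq y_j$ for all $j$. The result that we improve reads as follows.

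\begin{theorem}[{\cite[Sect.~5.3]{DW}}]
\label{thm:DW}
Every positively ordered rearrangement monoid has an adequate situation whose shapes are finite trees.
\end{theorem}

Finally, we need a name for the one-step behavior of a state.

\begin{definition}
A \emph{fan} is a finite family $P=(P_i)$ of non-zero elements of $K$. Its \emph{weight} is $|P|=\sum_iP_i$. A \emph{morphism} $h\colon P\to Q$ is a function between the index sets with $\sum_{h(i)=j}P_i\sq Q_j$ for all $j$.
\end{definition}

We write $i\in P$ for an index of $P$, and $P\sqcup Q$ for the disjoint union. Zero entries are discarded when we list a fan. Up to renaming of indices, the fans form a set. The $b$-successors of a state form a fan, and a lax homomorphism restricts to morphisms between these fans.

\section{Impossibility Results}
\label{sec:impossible}

The impossibility theorem of~\cite{DW} concerns ordinary open maps. In this section, we rule out generalized ones as well, for certain weights.

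\subsection{Signed Weights}
\label{sec:signed}

The first result explains why we assume positivity.

\begin{proposition}
\label{prop:signed}
Let $K$ be an ordered commutative monoid that contains an element $z\sqsupset0$ and a non-zero invertible element. Then no situation is adequate. In particular, an ordered abelian group has an adequate situation if and only if its order is discrete.
\end{proposition}

The proof exhibits a proper homomorphism with a pullback that is not proper. In~\cite{DW}, the openness of proper homomorphisms is stated for all rearrangement monoids, including $(\mathbb{Z},+,0,\leq)$. Our example shows that this half of their theorem also needs positivity. Theorem~\ref{thm:DW} is not affected.

\subsection{Obstructions}

From now on, $K$ is positively ordered. The next notion describes a weight $k$ that cannot be told apart from a smaller weight $a$, once it has been cut up in finitely many ways.

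\begin{definition}
An \emph{obstruction} in $K$ consists of a fan $P$ of weight $a$, an element $k\sqsupset a$, and fans $C^1,\dots,C^n$ with $k\sq a+|C^t|$ for all $t$, subject to the following condition. If a fan $U$ with $|U|\sq k$ has a morphism to $P\sqcup C^t$ for every $t$, then $|U|\sq a$.
\end{definition}

\begin{theorem}
\label{thm:obstruction}
If $K$ has an obstruction, then no situation captures bisimilarity.
\end{theorem}

A situation that captures bisimilarity need not make all proper homomorphisms open. It only provides \emph{some} span of open maps for each bisimilar pair. The proof chooses $n+1$ such spans, each depending on the previous one. From them it builds one system with open maps to both a loop of weight $a$ and a loop of weight $k$.

\section{Open Maps from Anchored Rearrangements}
\label{sec:game}

In this section, we replace rearrangement by a weaker condition, which is both sufficient and necessary.

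\subsection{The Rearrangement Game}

Fix a fan $V$, the \emph{anchor}, and an element $a\in K$, the \emph{bound}. Spoiler repeatedly asks for some weights to be fitted into new slots. Duplicator may split these weights and may lose part of them, but the total must never fall to the bound.

\begin{definition}
The positions of the game $\mathcal{G}(V,a)$ are the fans. A position $Z$ is \emph{lost} if $|V|+|Z|\sq a$.
\begin{itemize}
\item A \emph{challenge} at $Z$ consists of subfamilies $V'\subseteq V$ and $Z'\subseteq Z$, a fan $C$ with $|V'|+|Z'|\sq|C|$, and a morphism $\alpha\colon V'\to C$.
\item An \emph{answer} is a matrix $(u_{ij})_{i\in Z',\,j\in C}$ over $K$ such that, for all $i$ and $j$,
\begin{equation}
\label{eq:answer}
\sum_{j\in C}u_{ij}\sq Z_i
\qquad\text{and}\qquad
\sum_{\alpha(l)=j}V_l+\sum_{i\in Z'}u_{ij}\sq C_j.
\end{equation}
It leads to the position in which $Z'$ is replaced by the non-zero $u_{ij}$.
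\end{itemize}
A set of positions is \emph{invariant} if none of them is lost and every challenge at one of them has an answer that leads into the set. A position is \emph{safe} if it belongs to an invariant set.
\end{definition}

The safe positions form the largest invariant set. They are the positions from which Duplicator can play forever.

\begin{definition}
We call $K$ an \emph{anchored rearrangement monoid} if, for every fan $P$ and every $k\sqsupset|P|$, there are a fan $V$ with a morphism $V\to P$ and a safe position $Z$ of $\mathcal{G}(V,|P|)$ such that $|V|+|Z|\sq k$.
\end{definition}

\begin{example}
\label{ex:rearrangement}
A rearrangement monoid has this property, with $V$ empty and $Z=(k)$. The fans of weight $k$ form an invariant set, because every challenge has an answer that loses no weight.
\end{example}

\subsection{Generalized Open Maps Situation}
\label{sec:situation}

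A \emph{stem} is a word $\sigma=(b_1,k_1)\cdots(b_n,k_n)$ over $A\times K$. For a label $b$ and a fan $Q$, the system $\langle\sigma,b,Q\rangle$ has the states $0,\dots,n$, with $0$ initial, and one leaf for each index of $Q$. The $b_i$-weight from $i-1$ to $i$ is $k_i$, and the $b$-weight from $n$ to the leaf $j$ is $Q_j$. All other weights are zero.

The situation $(\E^0,\bbS^0)$ has two kinds of objects:
\begin{itemize}
\item \emph{sources} $(\sigma,b,V,a)$, with shape $\langle\sigma,b,V\rangle$, and
\item \emph{targets} $(\sigma,b,V,a,Z)$, where $Z$ is safe in $\mathcal{G}(V,a)$, with shape $\langle\sigma,b,V\sqcup Z\rangle$.
\end{itemize}
Besides identities, $\E^0$ has one arrow from $(\sigma,b,V,a)$ to each $(\sigma,b,V,a,Z)$, and $J$ sends it to the inclusion. Besides the identities of sources, the arrows of $\bbS^0$ are the fan morphisms $Z^*\to Z$, read as arrows
\[
(\sigma,b,V,a,Z^*)\longrightarrow(\sigma,b,V,a,Z).
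\]
The functor $J$ extends them by the identity on the stem and on the anchor.

We obtain $(\E^+,\bbS^+)$ by allowing only stems with non-zero weights. Its shapes are finite trees of the kind used in~\cite{DW}. What is new is that a source already carries an anchor, and that a merging need not preserve weight.

\subsection{Equivalence between Adequacy and Anchored Rearrangement}

\begin{theorem}
\label{thm:main}
For every positively ordered commutative monoid $K$, the following are equivalent:
\begin{enumerate}
\item $K$ is an anchored rearrangement monoid.
\item The open maps of $(\E^0,\bbS^0)$ are exactly the proper homomorphisms.
\item The situation $(\E^+,\bbS^+)$ is adequate.
\item Some situation with finitely generated shapes is adequate.
\end{enumerate}
In that case, $(\E^0,\bbS^0)$ and $(\E^+,\bbS^+)$ both capture bisimilarity.
\end{theorem}

By Example~\ref{ex:rearrangement}, this contains Theorem~\ref{thm:DW}. Item~2 also removes the reachability hypothesis. Items~3 and~4 show that $(\E^+,\bbS^+)$ is optimal: if it fails, then so does every situation with finite or reachable shapes.

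For sufficiency, Duplicator's answers provide the liftings. For necessity, we start from $P$ and $k$ for which Spoiler wins against every anchor. We turn his challenges into proper homomorphisms and lift along them one after the other. This shows that the morphism of fans $P\to(k)$, seen as a morphism of systems, is open although it is not proper.

\section{Open Maps for Classes of Monoids}
\label{sec:classes}

We now solve the game for several classes of monoids. In each of them, a monoid for which Duplicator loses has an obstruction. So the answer holds for bisimilarity too, and for arbitrary shapes.

\subsection{Naturally Ordered Monoids}

We call $K$ \emph{naturally ordered} if $x\sq y$ holds exactly when $y=x+z$ for some $z$.

\begin{definition}
A naturally ordered monoid has the \emph{increment property} if, whenever
\[
a\sqsubset a+z\sq a+y_1+y_2,
\]
there are $j\in\{1,2\}$ and a common lower bound $z'$ of $z$ and $y_j$ with $a\sqsubset a+z'$.
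\end{definition}

\begin{proposition}
\label{prop:increment}
A naturally ordered monoid with the increment property is an anchored rearrangement monoid.
\end{proposition}

Here Duplicator anchors all of $P$ and keeps a single extra weight, which she shrinks but never splits. This resembles the infinitesimal weights of Cheng and Nielsen~\cite{CN}, except that the small weight lies in $K$ and is chosen anew at each lifting.

\begin{theorem}
\label{thm:natural}
Let $K$ be naturally ordered, and assume that it is cancellative, idempotent, or finitely generated. The following are equivalent:
\begin{enumerate}
\item $K$ has the increment property.
\item $K$ is an anchored rearrangement monoid.
\item Some situation is adequate.
\item Some situation captures bisimilarity.
\item $K$ has no obstruction.
\end{enumerate}
\end{theorem}

For cancellative $K$, the increment property says that a non-zero $z\sq y_1+y_2$ has a non-zero common lower bound with $y_1$ or with $y_2$. In multiplicative language, an element that is coprime to two others is coprime to their product. This is a familiar condition in factorization theory~\cite{AQ}.

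\subsection{Real Weights}

The usual order on a submonoid of the reals need not be its natural order, so this case needs its own criterion.

\begin{theorem}
\label{thm:reals}
Let $K$ be a submonoid of $(\Real_{\geq0},+,0)$ with the usual order. Then conditions 2--5 of Theorem~\ref{thm:natural} are equivalent. They hold if and only if $K$ is cyclic or has arbitrarily small positive elements.
\end{theorem}

\subsection{About Particular Weights}

\begin{corollary}
\label{cor:examples}
For each monoid in Table~\ref{tab:examples}, an adequate situation exists if and only if some situation captures bisimilarity, and the answer is as listed.
\end{corollary}

\begin{table}[t]
\caption{Instances. All orders are natural, except in the last row.}
\label{tab:examples}
\centering
\begin{tabular}{l@{\quad}l@{\quad}l}
\toprule
Weights & Rearrangement & Captured\\
\midrule
$\{0,\dots,n\}$ with truncated addition, $n\geq2$ & no & yes\\
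$[0,1]$ with truncated addition & no & yes\\
positive definite real $2\times2$ matrices, and $0$ & no & yes\\
positive semidefinite real $2\times2$ matrices & no & no\\
a lattice with bottom, under join & iff distributive & iff distributive\\
$(\Nat_{\geq1},\times,1)$ with the usual order & no & no\\
\bottomrule
\end{tabular}
\end{table}

The first three rows lie outside Theorem~\ref{thm:DW}. The last three show that its failure there cannot be repaired by other shapes.

\begin{remark}
\label{rem:wild}
The hypothesis of Theorem~\ref{thm:natural} cannot be dropped. A refinement monoid of Ara and Goodearl~\cite{AG} is a naturally ordered rearrangement monoid without the increment property. Its product with the third row of Table~\ref{tab:examples} is an anchored rearrangement monoid that has neither of the two simpler properties.
\end{remark}

As in~\cite{DW}, coalgebraic bisimilarity is defined by spans, and its transitivity is a separate matter~\cite{GS}. If one prefers behavioral equivalence, which is defined by cospans of proper homomorphisms, then item~2 of Theorem~\ref{thm:main} describes it by cospans of open maps.

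\section{Conclusions and Future Work}

We have characterized the positively ordered monoids whose proper homomorphisms are described by generalized open maps with finitely generated shapes. For every positively ordered monoid, we have the implications
\[
\begin{aligned}
\text{anchored rearrangement}&\ \Longrightarrow\ \text{some situation is adequate}\\
&\ \Longrightarrow\ \text{some situation captures bisimilarity}\\
&\ \Longrightarrow\ \text{there is no obstruction}.
\end{aligned}
\]
All three are equivalences for the classes of Section~\ref{sec:classes}, and the first is always an equivalence for finitely generated shapes. We have not decided whether the converses hold in general. In particular, outside those classes, capturing bisimilarity might be strictly weaker than adequacy. Monoids that are not positively ordered are treated only as far as Proposition~\ref{prop:signed} goes. It would also be interesting to find the counterpart of anchors for other ordered functors.

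\begin{thebibliography}{13}

\bibitem{AQ} Anderson, D.D., Quintero, R.O.: Some generalizations of GCD-domains. In: Factorization in Integral Domains. Lecture Notes in Pure and Appl.\ Math., vol.~189, pp.~189--195. Dekker (1997)

\bibitem{AG} Ara, P., Goodearl, K.R.: Tame and wild refinement monoids. Semigroup Forum \textbf{91}, 1--27 (2015). arXiv:1405.7582

\bibitem{CN} Cheng, A., Nielsen, M.: Open maps (at) work. BRICS Report RS-95-23 (1995)

\bibitem{DEP} Desharnais, J., Edalat, A., Panangaden, P.: Bisimulation for labelled Markov processes. Inf.\ Comput.\ \textbf{179}(2), 163--193 (2002)

\bibitem{Dickson} Dickson, L.E.: Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors. Amer.\ J.\ Math.\ \textbf{35}(4), 413--422 (1913)

\bibitem{DW} Dubut, J., Wi{\ss}mann, T.: Weighted and branching bisimilarities from generalized open maps. In: FoSSaCS 2023. LNCS, vol.~13992, pp.~308--327. Springer (2023). arXiv:2301.07004

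\bibitem{GS} Gumm, H.P., Schr\"oder, T.: Monoid-labeled transition systems. Electron.\ Notes Theor.\ Comput.\ Sci.\ \textbf{44}(1), 185--204 (2001)

\bibitem{JNW} Joyal, A., Nielsen, M., Winskel, G.: Bisimulation from open maps. Inf.\ Comput.\ \textbf{127}(2), 164--185 (1996)

\bibitem{Klin} Klin, B.: Structural operational semantics for weighted transition systems. In: Semantics and Algebraic Specification. LNCS, vol.~5700, pp.~121--139. Springer (2009)

\bibitem{Lasota} Lasota, S.: Coalgebra morphisms subsume open maps. Theor.\ Comput.\ Sci.\ \textbf{280}, 123--135 (2002)

\bibitem{MM} Mac Lane, S., Moerdijk, I.: Sheaves in Geometry and Logic. Springer (1992)

\bibitem{Rutten} Rutten, J.: Universal coalgebra: a theory of systems. Theor.\ Comput.\ Sci.\ \textbf{249}(1), 3--80 (2000)

\bibitem{WDKH} Wi{\ss}mann, T., Dubut, J., Katsumata, S., Hasuo, I.: Path category for free. In: FoSSaCS 2019. LNCS, vol.~11425, pp.~523--540. Springer (2019). arXiv:1811.12294

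\end{thebibliography}

\appendix

\section{Proofs of Section~\ref{sec:impossible}}

In this section, we fix $b\in A$. All transitions that we define carry the label $b$.

\subsection*{Proof of Proposition~\ref{prop:signed}}

Let $u+u'=0$ with $u\neq0$. If both $u$ and $u'$ were above $0$, we would have $0\sq u\sq u+u'=0$. So we may assume $0\not\sq u$. Consider these systems, with initial states $x_0$ and $y_0$:
\begin{itemize}
\item $X$ has the transitions $x_0\xrightarrow{z}x_1$, $x_1\xrightarrow{u}x_2$, and $x_1\xrightarrow{u'}x_3$.
\item $Y$ has the transition $y_0\xrightarrow{z}y_1$ and an isolated state $y_2$.
\item $W$ is the subsystem $\{y_0,y_1\}$ of $Y$.
\item $O$ has one state and no transitions.
\end{itemize}
The map $f\colon X\to Y$ with $f(x_0)=y_0$, $f(x_1)=y_1$, and $f(x_2)=f(x_3)=y_2$ is proper. Since $0\sq z$, there are lax homomorphisms $O\to X$ and $O\to W$.

We claim that $O$ is the pullback of $f$ along $W\subseteq Y$. Let $p\colon U\to X$ and $q\colon U\to W$ be lax and agree in $Y$. Then $p$ avoids $x_2$ and $x_3$. It also avoids $x_1$, since laxness at a state over $x_1$ would give $0\sq u$. So $p$ and $q$ are constant. The unique function $U\to O$ is lax because $p$ is lax and $x_0$ has no loop. This proves the claim.

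If $f$ is open, then $O\to W$ is open by Lemma~\ref{lem:closure}. But this map has a reachable domain and is not proper. Hence no situation is adequate. In the situation of~\cite{DW}, the map $O\to W$ fails to lift the extension of the empty path by one transition of weight $z$, so there $f$ is not open.

In a group, $x\sqsubset y$ gives an invertible element $y-x\sqsupset0$. If instead the order is discrete, all lax homomorphisms are proper, and the empty situation is adequate.\qed

\subsection*{Proof of Theorem~\ref{thm:obstruction}}

Let $P,a,k,C^1,\dots,C^n$ be an obstruction, and assume that some situation captures bisimilarity.

For $c\in K$, let $T_c$ have one state with a loop of weight $c$. A system $X$ has a lax homomorphism to $T_c$ if and only if it has only $b$-transitions and every state $p$ has \emph{total weight} $X(p,b,X)\sq c$. This homomorphism is unique, so every diagram that ends in $T_c$ commutes. Moreover:
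\begin{itemize}
\item[$(*)$] $X$ is coalgebraically bisimilar to $T_c$ if and only if every reachable state of $X$ has only $b$-transitions and has total weight $c$.
\end{itemize}
Indeed, if the condition holds, the reachable part of $X$ is the tip of a span. Conversely, proper homomorphisms preserve the total weight for each label, and their image contains all reachable states.

Let $P^\circ$ consist of an initial state and of the indices of $P$, where every state has a transition of weight $P_i$ to each $i\in P$. For a system $X$ and a fan $C$, define $X\oplus C$ in two steps. First, add the indices of $C$ as new states, each with the same outgoing transitions as the initial state. Second, give every state an additional transition of weight $C_j$ to each $j\in C$. The inclusion $X\to X\oplus C$ is lax. A lax homomorphism $X\to P^\circ$ extends, by the identity on $C$, to a lax homomorphism $X\oplus C\to P^\circ\oplus C$. In $P^\circ\oplus C$, the successors of every state form the fan $P\sqcup C$.

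\paragraph{Choice of the spans.}
By $(*)$, $P^\circ$ is bisimilar to $T_a$. So there is a system $X^0$ with open maps to $P^\circ$ and to $T_a$.

Suppose that $1\leq t\leq n$ and that $X^{t-1}$ has an open map to $T_a$ and a lax homomorphism to $P^\circ$. Since identities are open, $X^{t-1}$ is bisimilar to $T_a$. By $(*)$, it follows that $X^{t-1}\oplus C^t$ is bisimilar to $T_{a+|C^t|}$. Choose open maps
\[
X^{t-1}\oplus C^t\longleftarrow B^t\longrightarrow T_{a+|C^t|}.
\]
Let $X^t\subseteq B^t$ be the preimage of $X^{t-1}$, with the weights that $B^t$ has between these states. A lax homomorphism into $B^t$ whose image lies in $X^t$ is also lax as a map into $X^t$. Therefore $X^t\to X^{t-1}$ is the pullback of the left leg along the inclusion, and so it is open. By composition, $X^t$ has an open map to $T_a$ and a lax homomorphism to $P^\circ$.

Put $X=X^n$. For each $t$, we have lax homomorphisms
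\[
X\to X^t\to B^t\to X^{t-1}\oplus C^t\to P^\circ\oplus C^t.
\]

\paragraph{The map $X\to T_k$ is open.}
It is lax because $a\sq k$. Consider an extension $e\colon v\to w$ and morphisms $x\colon Jv\to X$ and $Jw\to T_k$. Put $u_0=w$ and $e_0=e$. For $t=1,\dots,n$, we construct $e_t\colon v\to u_t$ in $\E$ and $s_t\colon u_t\to u_{t-1}$ in $\bbS$ with $Js_t\cdot Je_t=Je_{t-1}$.

The shape $Ju_{t-1}$ maps to $Jw$, hence to $T_k$, hence to $T_{a+|C^t|}$. Together with $Jv\to X\to B^t$, this gives a commuting square from $Je_{t-1}$ to the open map $B^t\to T_{a+|C^t|}$. Its lifting provides $e_t$, $s_t$, and a morphism $Ju_t\to B^t$.

Now $Ju_n$ maps to $T_k$ and to every $P^\circ\oplus C^t$. So the fan $U$ of successors of any of its states satisfies $|U|\sq k$ and maps to every $P\sqcup C^t$. By the definition of an obstruction, $|U|\sq a$. Hence $Ju_n$ maps to $T_a$.

We lift once more, along the open map $X\to T_a$ and with top morphism $x$. This gives $e'\colon v\to u$, $s'\colon u\to u_n$, and $x'\colon Ju\to X$ with $Js'\cdot Je'=Je_n$ and $x'\cdot Je'=x$. Then $e'$, $s_1\cdots s_n\cdot s'$, and $x'$ form a lifting of the original square.

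Thus $X$ is bisimilar to both $T_a$ and $T_k$. By $(*)$, the total weight of its initial state equals both $a$ and $k$, which is a contradiction.\qed

\section{Proofs of Section~\ref{sec:game}}

\subsection*{Proof of Theorem~\ref{thm:main}}

Items 2 and 3 each imply item 4, and the last assertion follows from Lemma~\ref{lem:adequate}. It remains to prove that 1 implies 2 and 3, and that 4 implies 1.

\subsubsection*{Proper homomorphisms are open.}
This part holds for both situations and for every positively ordered $K$. Let $f\colon X\to Y$ be proper. Identity extensions lift trivially. So consider a commuting square with
\[
x\colon\langle\sigma,b,V\rangle\to X,\qquad y\colon\langle\sigma,b,V\sqcup Z\rangle\to Y,
\]
where $Z$ is safe in $\mathcal{G}(V,a)$. Let $p$ be the image under $x$ of the last state $n$ of the stem.

For each of the finitely many $q\in y(Z)$, define a challenge as follows. Let $V'$ and $Z'$ be the leaves of $V$ and $Z$ that $y$ sends to $q$. Let $C$ be the fan of $b$-successors of $p$ in $f^{-1}(q)$. Let $\alpha$ be the restriction of $x$, which is a fan morphism because $x$ is lax and the square commutes. As $y$ is lax and $f$ is proper,
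\[
|V'|+|Z'|\sq Y(f(p),b,q)=|C|.
\]
These challenges concern disjoint parts of $Z$. We play them one after the other, and answer each so that the position stays safe. The final position $Z^*$ is safe. Its entries are the non-zero $u_{ij}$, where $i\in Z$ and $j$ is a $b$-successor of $p$ with $f(j)=y(i)$.

By the first inequality in~\eqref{eq:answer}, $s(i,j)=i$ is a fan morphism $Z^*\to Z$. Extend $x$ to $x'\colon\langle\sigma,b,V\sqcup Z^*\rangle\to X$ by $x'(i,j)=j$. Laxness needs to be checked only at $n$. For a state of $X$ that occurs in one of the fans $C$, it is the second inequality in~\eqref{eq:answer}. For the other states, it follows from the laxness of $x$. The three equations of a lifting hold by construction.

\subsubsection*{Open maps are proper (1 implies 2 and 3).}
Assume item 1. Let $f\colon X\to Y$ be open, and let $p\in X$, $b\in A$, and $q\in Y$. Let $P$ be the fan of $b$-successors of $p$ in $f^{-1}(q)$, and put $a=|P|$ and $k=Y(f(p),b,q)$. Laxness gives $a\sq k$. Suppose that $a\sqsubset k$, and choose $V\to P$ and a safe $Z$ with $|V|+|Z|\sq k$.

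For $(\E^0,\bbS^0)$, take the stem $\sigma=(b,0)$ and send its last state to $p$. For $(\E^+,\bbS^+)$, we may assume that $X$ is reachable. We then take for $\sigma$ the labels and weights of a path of transitions from the initial state to $p$, and map the stem along this path. In both cases, the morphism $V\to P$ completes this to a lax $x\colon\langle\sigma,b,V\rangle\to X$. Extend $f\cdot x$ to $y\colon\langle\sigma,b,V\sqcup Z\rangle\to Y$ by sending $Z$ to $q$. This is lax because $|V|+|Z|\sq k$.

A lifting of this square provides a safe position $Z^*$ of $\mathcal{G}(V,a)$ and a lax $x'\colon\langle\sigma,b,V\sqcup Z^*\rangle\to X$. The map $x'$ sends the end of the stem to $p$ and all leaves into $f^{-1}(q)$. Hence $|V|+|Z^*|\sq a$, so $Z^*$ is lost. This is a contradiction. Therefore $a=k$, and $f$ is proper.

\subsubsection*{Necessity (4 implies 1).}
Assign ordinal \emph{ranks} to the positions of a game as follows. Lost positions have rank $0$. A position without a smaller rank has rank $\beta>0$ if, for some challenge, all answers lead to positions of rank less than $\beta$. The positions without a rank form an invariant set. So every position that is not safe has a rank.

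Suppose that item 1 fails for $P$ and $k\sqsupset a=|P|$. Then:
\begin{itemize}
\item[$(\dagger)$] if $V$ has a morphism to $P$ and $|V|+|Z|\sq k$, then $Z$ has a rank in $\mathcal{G}(V,a)$.
\end{itemize}
Fix a label $b$. Let $\widehat P=\langle\varepsilon,b,P\rangle$, where $\varepsilon$ is the empty stem. For $c\in K$, let $L_c$ consist of a root and one leaf, with $b$-weight $c$ from the root to the leaf. The map $g\colon\widehat P\to L_k$ that collapses the leaves is lax and has a reachable domain, but it is not proper. Consider any situation with finitely generated shapes in which all proper homomorphisms are open. We show that $g$ is open, so that the situation is not adequate.

Fix an object $v$ and a lax $x\colon G\to\widehat P$, where $G=Jv$. Let $R\subseteq G$ be the preimage of the root. Every transition of $G$ has label $b$, starts in $R$, and ends outside $R$. Since $G$ is finitely generated, $R$ is finite. For $r\in R$, let $V^r$ be the fan of successors of $r$. Then $x$ restricts to a morphism $V^r\to P$.

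\paragraph{Good factorizations.}
A \emph{factorization} is a system $W$ with lax maps $\iota_W\colon G\to W$ and $\kappa_W\colon W\to L_k$ such that $\kappa_W\cdot\iota_W=g\cdot x$. A morphism of factorizations is a lax homomorphism that commutes with both maps. Both $\widehat P$ and $L_k$ are factorizations.

Call $W$ \emph{good} if, for every $e\colon v\to w$ in $\E$ and every lax $q\colon Jw\to W$ with $q\cdot Je=\iota_W$, the square from $Je$ to $g$ formed by $x$ and $\kappa_W\cdot q$ has a lifting. Since $v$ and $x$ are arbitrary, it suffices to show that $L_k$ is good.

Given a proper $f\colon X\to Y$ and lax maps $\xi\colon G\to X$ and $\eta\colon W\to Y$ with $f\cdot\xi=\eta\cdot\iota_W$, a \emph{refinement} of $W$ is a factorization $W'$ with a morphism of factorizations $\pi\colon W'\to W$ and a lax $\xi'\colon W'\to X$ such that
\[
\xi'\cdot\iota_{W'}=\xi\qquad\text{and}\qquad f\cdot\xi'=\eta\cdot\pi.
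\]
We use three rules, modeled on the axioms for covering sieves~\cite{MM}.
\begin{enumerate}
\item[(G1)] $\widehat P$ is good.
\item[(G2)] If there is a morphism of factorizations $W\to W'$ and $W'$ is good, then $W$ is good.
\item[(G3)] If, for some $f,\xi,\eta$ as above, all refinements of $W$ are good, then $W$ is good.
\end{enumerate}
For (G1), take $e'=e$, $s=\id$, and $x'=q$. Rule (G2) follows by composing $q$ with the morphism. For (G3), let $e$ and $q$ be given. Since $f$ is open, the square formed by $\xi$ and $\eta\cdot q$ has a lifting $e',s,\xi'$, with $e'\colon v\to u$. This makes $Ju$ a refinement of $W$, with $\iota_{Ju}=Je'$ and $\pi=q\cdot Js$. So $Ju$ is good. Applying this to $e'$ and the identity of $Ju$ gives a lifting $e'',s',x'$. Then $e''$, $s\cdot s'$, and $x'$ form the required lifting.

In (G3), it suffices to consider refinements that are generated by the image of $G$. Indeed, for any refinement $W'$, let $W''$ be the subsystem generated by that image. It is again a refinement. Its inclusion into $W'$ is proper, and every refinement of $W'$ along this inclusion maps to $W''$. So if $W''$ is good, then $W'$ is good by (G2) and (G3).

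In both uses of (G3) with generated refinements below, $\iota_{W'}$ is injective, and we identify $G$ with its image. Weights between states of $G$ are then at least as large in $W'$ as in $G$. States that $\kappa_{W'}$ sends to the leaf have no transitions. Hence every state of $W'$ outside $G$ is a successor of a state in $R$, and only states in $R$ have transitions.

\paragraph{Normal forms.}
Let $\bZ=(Z^r)_{r\in R}$ be a tuple of fans with $|V^r|+|Z^r|\sq k$ for all $r$. Let $N(\bZ)$ be $G$ with, for each $r$ and each $i\in Z^r$, a new leaf and a transition of weight $Z^r_i$ from $r$ to this leaf. It is a factorization: $\iota$ is the inclusion, and $\kappa$ sends exactly the states of $R$ to the root.

\paragraph{Claim 1: every $N(\bZ)$ is good.}
By $(\dagger)$, each $Z^r$ has a rank in $\mathcal{G}(V^r,a)$. As $R$ is finite, we may argue by lexicographic induction on the tuple of ranks. Write $N=N(\bZ)$.

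Suppose first that all ranks are $0$. Then $\kappa_N$ is also lax as a map $\eta\colon N\to L_a$. Apply (G3) to the proper map $\widehat P\to L_a$ and to $\xi=x$. For every refinement $W'$, the map $\xi'\colon W'\to\widehat P$ is a morphism of factorizations. So $W'$ is good by (G1) and (G2).

Otherwise, choose $r$ such that $Z^r$ has positive rank, and a challenge $(V',Z',C,\alpha)$ all of whose answers lower this rank. We regard $V'$ and $Z'$ as sets of states of $N$. None of these states has a transition, and only $r$ has transitions into $Z'$. Define two systems from $N$, keeping all other weights:
\begin{itemize}
\item In $X$, the states in $V'\cup Z'$ are replaced by the indices of $C$. We put $X(r,b,j)=C_j$, and $X(r',b,j)=G(r',b,\alpha^{-1}(j))$ for $r'\in R\setminus\{r\}$.
\item In $Y$, they are replaced by a single state $m$. We put $Y(r,b,m)=|C|$, and $Y(r',b,m)=G(r',b,V')$ for $r'\in R\setminus\{r\}$.
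\end{itemize}
The map $f\colon X\to Y$ that collapses $C$ to $m$ is proper. The map $\xi\colon G\to X$ that is $\alpha$ on $V'$ and the identity elsewhere is lax. The map $\eta\colon N\to Y$ that collapses $V'\cup Z'$ to $m$ is lax because $|V'|+|Z'|\sq|C|$. We have $f\cdot\xi=\eta\cdot\iota_N$.

Let $(W',\pi,\xi')$ be a generated refinement. The map $\iota_{W'}$ is injective because $\pi\cdot\iota_{W'}=\iota_N$. For $i\in Z'$ and $j\in C$, put
\[
D_{ij}=\pi^{-1}(i)\cap\xi'^{-1}(j),\qquad u_{ij}=W'(r,b,D_{ij}).
\]
Since $f\cdot\xi'=\eta\cdot\pi$, the sets $D_{ij}$ for fixed $i$ partition $\pi^{-1}(i)$. So laxness of $\pi$ gives the first inequality in~\eqref{eq:answer}. For fixed $j$, the set $\alpha^{-1}(j)\subseteq G$ and the sets $D_{ij}$ are pairwise disjoint subsets of $\xi'^{-1}(j)$. So laxness of $\xi'$ gives the second inequality. Hence $(u_{ij})$ is an answer.

Let $\bZ^*$ be $\bZ$ with $Z^r$ replaced by the position to which this answer leads. Its weight is at most $|Z^r|$ and its rank is smaller. So $N(\bZ^*)$ is defined, and it is good by induction.

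Each state of $D_{ij}$ lies outside $G$, so it is a successor of some state in $R$. That state can only be $r$, because $\pi$ is lax. In particular, $D_{ij}$ is empty if $u_{ij}=0$. Define $\varphi\colon W'\to N(\bZ^*)$ by sending $D_{ij}$ to the leaf $(i,j)$ and following $\pi$ elsewhere. It is lax at the leaves $(i,j)$ by the definition of $u_{ij}$, and at the other states because $\pi$ is lax. It is a morphism of factorizations, so $W'$ is good by (G2). By (G3), $N$ is good.

\paragraph{Claim 2: $L_k$ is good.}
Put $k^*=k+\sum_{r\in R}|V^r|$. Let $X$ be $G$ with, for each $r\in R$, a new leaf $*_r$ and a transition from $r$ to $*_r$ of weight $k+\sum_{r'\neq r}|V^{r'}|$. Every state of $R$ has total weight $k^*$ in $X$. So the map $f\colon X\to L_{k^*}$ that sends exactly $R$ to the root is proper. Let $\xi\colon G\to X$ be the inclusion, and let $\eta\colon L_k\to L_{k^*}$ be the identity on states. The square commutes.

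Let $(W',\pi,\xi')$ be a generated refinement. The map $\iota_{W'}$ is injective because $\xi'\cdot\iota_{W'}=\xi$. The states in $\xi'^{-1}(*_r)$ lie outside $G$, so they are successors of $r$ and of no other state. Let $Z^r$ be the fan that they form. Then
\[
|V^r|+|Z^r|\sq W'(r,b,W')\sq k,
\]
so $N(\bZ)$ is defined. Define $\varphi\colon W'\to N(\bZ)$ as the identity on each $Z^r$ and as $\xi'$ elsewhere. It is lax because $\xi'$ is, and it is the identity on $G$. It commutes with the maps to $L_k$ because $\eta\cdot\pi=f\cdot\xi'$. So $W'$ is good by Claim~1 and (G2), and $L_k$ is good by (G3).

Therefore $g$ is open, and the situation is not adequate.\qed

\section{Proofs of Section~\ref{sec:classes}}

For $a\in K$, let $I_a=\{d\in K\mid a+d=a\}$. This set contains $0$, is closed under sums, and is downward closed. We have $a\sqsubset a+z$ if and only if $z\notin I_a$.

\subsection*{Proof of Proposition~\ref{prop:increment}}

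The increment property extends to any number of summands. That is, if $z\notin I_a$ and $a+z\sq a+y_1+\dots+y_m$, then $z$ and some $y_j$ have a common lower bound outside $I_a$. For $m=0$ the hypothesis is impossible. For $m\geq1$, apply the property to $y_1$ and $y_2+\dots+y_m$. It gives $z'\sq z$ outside $I_a$ and below one of the two. In the second case, apply the induction hypothesis to $z'$.

Let $P$ be a fan of weight $a\sqsubset k$, and take $V=P$. We show that the positions $(z)$ with $z\notin I_a$ form an invariant set of $\mathcal{G}(P,a)$. This suffices, because $k=a+z$ for such a $z$.

None of these positions is lost. A challenge with $Z'$ empty leaves the position unchanged. For a challenge with $Z'=(z)$, put $a_j=\sum_{\alpha(l)=j}V_l$ and write $C_j=a_j+y_j$. Then $|V'|+z\sq|V'|+\sum_jy_j$. Adding the other entries of $V$ gives $a+z\sq a+\sum_jy_j$. So there are $j$ and $z'\notin I_a$ with $z'\sq z$ and $z'\sq y_j$. The row with $z'$ in column $j$ and zeros elsewhere is an answer, and it leads to $(z')$.\qed

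\subsection*{Proof of Theorem~\ref{thm:natural}}

The implications $1\Rightarrow2\Rightarrow3\Rightarrow4\Rightarrow5$ are Proposition~\ref{prop:increment}, Theorem~\ref{thm:main}, Lemma~\ref{lem:adequate}, and Theorem~\ref{thm:obstruction}. For $5\Rightarrow1$, suppose that the increment property fails. Then there are $a,z,y_1,y_2$ with $z\notin I_a$ and $a+z\sq a+y_1+y_2$, such that every common lower bound of $z$ and some $y_j$ lies in $I_a$. We construct an obstruction in each case.

\paragraph{Cancellative monoids.}
Here $I_a=\{0\}$ and $z\sq y_1+y_2$. Take $P$ empty, $k=z$, and $C^1=(y_1,y_2)$. Let $|U|\sq z$ and $U\to C^1$. Any entry of $U$ would be a common lower bound of $z$ and some $y_j$, hence $0$. So $U$ is empty.

\paragraph{Idempotent monoids.}
Here sums are joins, and $I_a$ is the set of elements below $a$. Take $P=(a)$, $k=a+z$, $C^1=(z)$, and $C^2=(y_1,y_2)$. Let $U$ map to both $P\sqcup C^1$ and $P\sqcup C^2$. Each entry of $U$ is below $a$, or is a common lower bound of $z$ and some $y_j$. In both cases it is below $a$, so $|U|\sq a$.

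\paragraph{Finitely generated monoids.}
By Dickson's lemma~\cite{Dickson}, every infinite sequence in $\Nat^d$ has two terms $c_n\leq c_m$ with $n<m$. The same follows for $K$, which is a monotone image of some $\Nat^d$. In particular, $K$ has no infinite descending chain.

The assumptions on $z$ are inherited by every element below $z$ and outside $I_a$. So we may assume that $z$ is minimal outside $I_a$. Note also that $z\not\sq y_1$ and $z\not\sq y_2$.

There is a largest $r\in\Nat$ with $rz\sq a$. Otherwise, write $a=nz+c_n$ for every $n$, and choose $n<m$ with $c_n\sq c_m$. Then
\[
a=mz+c_m\sqsupseteq(m-n)z+nz+c_n\sqsupseteq z+a,
\]
which contradicts $z\notin I_a$.

Write $a=rz+c$. Let $P$ consist of $r$ copies of $z$ and of $c$. Take $k=a+z$, $C^1=(z)$, and $C^2=(y_1,y_2)$. Let $U$ have morphisms $h_1$ to $P\sqcup C^1$ and $h_2$ to $P\sqcup C^2$. The fan $P\sqcup C^1$ consists of $r+1$ copies of $z$ and of $c$. By minimality, an entry that $h_1$ sends to one of these copies equals $z$ or lies in $I_a$.

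Suppose that each of the $r+1$ copies receives an entry equal to $z$. The morphism $h_2$ must send all these entries into $P$, since $z$ is below neither $y_1$ nor $y_2$. This gives $(r+1)z\sq a$, contrary to the choice of $r$. So one copy receives only entries of $I_a$, with sum $d\in I_a$. Therefore $|U|\sq rz+c+d=a$.\qed

\subsection*{Proof of Theorem~\ref{thm:reals}}

The implications $2\Rightarrow3\Rightarrow4\Rightarrow5$ hold for every positively ordered monoid. So it suffices to prove condition~2 in the two stated cases, and to find an obstruction otherwise.

If $K$ is cyclic, it is trivial or isomorphic to $(\Nat,+,0,\leq)$. These are rearrangement monoids, so Example~\ref{ex:rearrangement} applies.

Suppose that $K$ has arbitrarily small positive elements. Given $P$ and $k>|P|$, take $V=P$. The positions $(z)$ with $z>0$ form an invariant set. Indeed, for a challenge with $Z'=(z)$, the numbers $\delta_j=C_j-\sum_{\alpha(l)=j}V_l$ have sum at least $z$, so some $\delta_j$ is positive. We answer with any $z'\in K$ satisfying $0<z'\leq\min(z,\delta_j)$, placed in column $j$. Finally, some positive $z\in K$ satisfies $|P|+z\leq k$.

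In the remaining case, $K$ is not cyclic and $m=\inf(K\setminus\{0\})>0$.
\begin{itemize}
\item If $m\in K$, choose $k\in K\setminus m\Nat$. Let $P$ consist of $\lfloor k/m\rfloor$ copies of $m$, and let $C^1=(m)$. A fan $U$ that maps to $P\sqcup C^1$ has all entries equal to $m$. So $|U|\leq k$ implies $|U|\leq|P|$.
\item If $m\notin K$, choose $m_1,k\in K$ with $m<m_1<k<2m$. Let $P=C^1=(m_1)$. A fan $U$ with $|U|\leq k$ has at most one entry. If it maps to $P\sqcup C^1$, this entry is at most $m_1$.
\end{itemize}
In both cases $|P|<k\leq|P|+|C^1|$, so we have an obstruction.\qed

\subsection*{Proof of Corollary~\ref{cor:examples}}

Wherever no situation captures bisimilarity, rearrangement fails by Theorem~\ref{thm:DW} and Lemma~\ref{lem:adequate}.

\paragraph{Truncated addition.}
Every monoid whose natural order is total has the increment property. Indeed, if $a\sqsubset a+z\sq a+y_1+y_2$, then some $y_j$ lies outside $I_a$, and so does $\min(z,y_j)$. Hence Proposition~\ref{prop:increment} applies.

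In $\{0,\dots,n\}$, the sum of $n+1$ ones equals the sum of $n$ ones. A rearrangement would need a $1$ in each of its $n+1$ rows, and at most one $1$ in each of its $n$ columns. This is impossible. In $[0,1]$, compare three copies of $\frac12$ with two copies. No row sum or column sum of a rearrangement would be truncated, which gives $\frac32\leq1$.

\paragraph{Matrices.}
Both monoids are cancellative. Let $e_1,e_2$ be the standard basis, and let $f_1,f_2$ be the vectors $(e_1\pm e_2)/\sqrt2$. Let $E_i$ and $F_j$ be the orthogonal projections onto these vectors, so that $E_1+E_2=F_1+F_2$.

For semidefinite matrices, $E_1\sq F_1+F_2$. A common lower bound of $E_1$ and $F_j$ has its range in two different lines, so it is $0$. Hence the increment property fails, and Theorem~\ref{thm:natural} applies.

For definite matrices, any two non-zero elements are above $\epsilon I$ for small $\epsilon>0$. So the increment property holds. Now compare the two sums of $x_i=E_i+\epsilon I$ and of $y_j=F_j+\epsilon I$. An element $u$ below $x_i$ and $y_j$ has quadratic form at most $\epsilon$ on the two independent vectors $e_{3-i}$ and $f_{3-j}$. As $u$ is positive semidefinite, its trace is $O(\epsilon)$. For small $\epsilon$, four such elements cannot add up to $x_1+x_2$, whose trace exceeds $2$. So rearrangement fails.

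\paragraph{Lattices.}
A distributive lattice is a rearrangement monoid, with $u_{ij}=x_i\wedge y_j$~\cite{DW}. Conversely, assume the increment property. Given $x,y_1,y_2$, put $z=x\wedge(y_1\vee y_2)$ and $a=(x\wedge y_1)\vee(x\wedge y_2)$. Every common lower bound of $z$ and some $y_j$ is below $a$. So the increment property forces $z\sq a$, which is distributivity. Now apply Theorem~\ref{thm:natural}.

\paragraph{Positive integers.}
The logarithm identifies $(\Nat_{\geq1},\times,1,\leq)$ with a submonoid of the reals. This submonoid is not cyclic and has the least positive element $\log2$. So Theorem~\ref{thm:reals} applies.\qed

\subsection*{Details for Remark~\ref{rem:wild}}

Consider the commutative monoid with generators $y,z,x_0,x_1,\dots$ and relations
\[
x_0+y=x_0+z,\qquad x_l=x_{l+1}+y=x_{l+1}+z\quad(l\geq0).
\]
Ara and Goodearl~\cite{AG}, who call it $\overline{\mathcal{M}}$, prove that its natural preorder is antisymmetric and that it has refinement. This means that any two equal finite sums are the row sums and the column sums of a matrix. Rearrangement follows, by adding the difference between the two sides of an inequality as an extra row.

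Both sides of every relation contain some $x_l$, so $0$ is the only common lower bound of $y$ and $z$. The homomorphism to $\mathbb{Z}^2$ with $x_l\mapsto(1,-l)$ and $y,z\mapsto(0,1)$ shows that $x_0\neq x_0+z$. So the increment property fails for $a=x_0$, $y_1=y$, and $y_2=0$.

Rearrangement and the increment property both pass from a product to its factors. On the other hand, a product of two anchored rearrangement monoids is again one. Given $P$ and $k\sqsupset|P|$, choose a coordinate in which the inequality is strict. Take $V$ and $Z$ from that factor, with $0$ in the other coordinate. Challenges project to that factor, and its answers are answers in the product, so $Z$ is safe.\qed

\end{document}
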